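\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,dsfont}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathds{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\textbf{Sharp nonperturbative bounds between Gribov's ghost form factor and Zwanziger's horizon function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the Landau gauge, Gribov's ghost form factor at zero momentum is known to agree with Zwanziger's horizon function order by order in perturbation theory. We prove an exact relation between the two that holds at every momentum, for every field in the Gribov region and every ensemble of such fields, in finite or infinite volume. Both quantities are integrals over one probability measure on $[0,1]$, which gives optimal upper and lower bounds on the form factor. It follows that the horizon function, regulated by a mass $2\pi/L$, obeys Zwanziger's inequality on the whole Gribov region of a torus of side $L$. It also follows that the horizon condition forces ghost enhancement, and that it is equivalent to saturation of the no-pole condition when the ghost is given a regulator mass proportional to its momentum. An example shows that the equivalence fails without this regulator. We also prove the equivalence on the Wilson lattice.
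\end{abstract}

\section{Introduction}

In a non-Abelian theory the Landau condition does not select a single field on each gauge orbit \cite{Gribov}. The usual remedy is to integrate only over the Gribov region $\Omega$, where the Faddeev-Popov operator $\M$ is positive. Gribov implemented this by requiring that the form factor $\sigma$ in the ghost propagator $1/[k^2(1-\sigma)]$ should not exceed one. Zwanziger \cite{Zw89} added to the action a nonlocal horizon function $H$, whose expectation value is fixed by the horizon condition. See \cite{reviews} for reviews.

The two prescriptions were matched to third order in the gauge field in \cite{Gomez}. Capri, Dudal, Guimaraes, Palhares and Sorella \cite{Capri} then obtained, for $SU(N)$ in dimension $D$ and volume $V$, the all-order identity
\begin{equation}
\sigma(0,A)=\frac{H(A)}{DV(N^2-1)}\,. \label{old}
\end{equation}
This is an identity of formal series. The limit $k\to0$ is taken term by term, and the passage to the averaged propagator selects one-particle irreducible diagrams. Neither step is controlled near the boundary of $\Omega$, where the series for $\M^{-1}$ stops converging.

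Several works go beyond fixed orders. Zwanziger \cite{Zw94} bounded the lattice horizon function on a subset of $\Omega$, the core of the fundamental modular region. The link between the horizon condition and ghost enhancement has been argued from Dyson-Schwinger equations \cite{Zw09}, with a disputed treatment of reducible terms \cite{Kondo}. In the Coulomb gauge it has been argued from degenerate perturbation theory and an assumption of self-averaging \cite{CZ}. Cucchieri and Mendes \cite{CM} bounded the propagator in terms of the lowest eigenmodes of $\M$ and of the distance to the horizon. Recently Tedesco wrote the propagator in a fixed background as a Birman-Schwinger resolvent \cite{TedBS}, and showed that $H$ may either diverge or stay finite at the horizon \cite{TedBlind}. To our knowledge, no inequality between the full form factor and the full horizon function has been proved.

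Here we prove such inequalities. Let $\sigma(k;m^2)$ be the exact form factor of the propagator $(\M+m^2)^{-1}$. Let $h(m^2)$ be the normalized horizon function in the direction of the momentum, with $\M$ replaced by $\M+m^2$. Our main result is that positivity of $\M$ alone implies
\begin{equation}
h(k^2+m^2)\;\le\;\sigma(k;m^2)\;\le\;\frac{(k^2+m^2)\,h(k^2+m^2)}{m^2+k^2\,h(k^2+m^2)}\;\le\;1\,, \label{main}
\end{equation}
where the fraction is read as $1$ when $m=0$. There is no condition on the coupling, the action or the volume. For $k\ll m\to0$ the two bounds meet and give the nonperturbative form of \eqref{old}.

Some of the tools are borrowed. Testing $\M$ on a corrected plane wave is the idea behind the ellipsoidal bound on $\Omega$ \cite{ellipsoid}, where the correction is built from the free Laplacian. Spectral representations of effective coefficients \cite{GP}, regularized correctors \cite{PV,KV}, and Bloch waves for systems that are only nonnegative \cite{GMT} come from homogenization theory. The step that produces \eqref{main} is to expand around the full operator $\M+k^2+m^2$. The remainder is then controlled by the positivity of $\M$, and its odd powers drop out because $\M$ is real.

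Sect.~2 defines the two quantities without reference to diagrams. Sect.~3 proves \eqref{main}, shows that it is optimal, and draws the consequences for the infrared limit, the lattice theory and the Gribov-Zwanziger action. Sect.~4 states what remains open.

\section{The ghost form factor and the horizon function without perturbation theory}

Put $n=N^2-1$ and $a_\mu^{ab}=gf^{abc}A^c_\mu$. The $a_\mu$ are real antisymmetric $n\times n$ matrices, and
\begin{equation}
\M=-\partial^2+a_\mu\partial_\mu\,,\qquad \partial_\mu a_\mu=0\,.
\end{equation}
Let $\overline\Omega$ be the set of transverse fields with $\M\ge0$. We treat two cases together.
\begin{itemize}
\item[(T)] A single field in $\overline\Omega$ on a torus of side $L$, or any probability measure on such fields. The symbol $\langle\cdot\rangle$ denotes the average over the volume and the measure. The allowed momenta are those in $(2\pi/L)\mathbb Z^D$.
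\item[(S)] A translation invariant probability measure on transverse fields in $\mathbb R^D$, with $\M\ge0$ almost surely on test functions of compact support. The symbol $\langle\cdot\rangle$ denotes the expectation. All momenta are allowed.
\end{itemize}
As an ultraviolet regularization we take the fields smooth and bounded by a common constant. This constant enters none of the results.

Let $\mathcal H$ be the Hilbert space of complex $n\times n$ matrix functions $u(x;A)$, periodic in case (T) and translation covariant in case (S), with
\begin{equation}
(u,v)=\frac1n\,\langle\tr u^\dagger v\rangle\,.
\end{equation}
The operator $\M$ acts on the columns of $u$. It is self-adjoint, with the same domain and form domain as $-\partial^2$. The identity matrix $\one$ is a unit vector, and $\M\one=0$. For a self-adjoint $X\ge0$ we use the standard formula
\begin{equation}
(f,X^{-1}f)\equiv\lim_{\eta\downarrow0}\,(f,(X+\eta)^{-1}f)=\sup_u\big[2\re(f,u)-(u,Xu)\big]\in[0,\infty]\,. \label{var}
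\end{equation}

\subsection{Gribov's form factor}

Fix a unit vector $\hat e$ and write $\alpha=\hat e_\mu a_\mu$. At momentum $k\hat e$ the Faddeev-Popov operator becomes
\begin{equation}
\M_k=e^{-ik\hat e\cdot x}\,\M\,e^{ik\hat e\cdot x}=\M+kB+k^2\,,\qquad B=i\,(\alpha-2\hat e\cdot\partial)\,. \label{pencil}
\end{equation}
The restriction to the Gribov region will enter through
\begin{equation}
\M_k\ge0\ \text{ on }\mathcal H\ \text{ whenever }k\hat e\text{ is allowed.} \label{pos}
\end{equation}
In case (T) this holds because $\M_k$ is unitarily equivalent to $\M$. In case (S), apply $\M\ge0$ to the columns of $f(x/R)\,e^{ik\hat e\cdot x}u(x;A)$, with $f$ smooth and of compact support. Take the expectation, divide by $R^D$ and let $R\to\infty$. The terms containing derivatives of $f$ are $O(1/R)$, and \eqref{pos} remains.

The color-averaged ghost propagator and its form factor are defined, for $k>0$ and $m\ge0$, by
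\begin{equation}
\G(k;m^2)=(\one,(\M_k+m^2)^{-1}\one)=\frac{1}{m^2+k^2\,[1-\sigma(k;m^2)]}\,. \label{sigma}
\end{equation}
We write $\G(k)=\G(k;0)$. For an ensemble, $\sigma(k;0)$ is the quantity called $\langle\sigma(k,A)\rangle^{1PI}$ in \cite{Capri}. The no-pole condition is $\sigma\le1$. We call it saturated if $\sigma\to1$ in the infrared.

\subsection{Zwanziger's horizon function}

With a regulator mass $m$, the horizon function is
\begin{equation}
H_m(A)=\int d^Dx\;\tr\big[a_\mu^T\,(\M+m^2)^{-1}a_\mu\big]\,.
\end{equation}
Its normalized component along $\hat e$ is
\begin{equation}
h(m^2)=(\alpha,(\M+m^2)^{-1}\alpha)\,, \label{h}
\end{equation}
a convex nonincreasing function of $m^2$. The mean of $h$ over the $D$ coordinate axes is $\bar h(m^2)=\langle H_m\rangle/(DVn)$. In infinite volume the horizon condition reads
\begin{equation}
\bar h(0)\equiv\lim_{m\downarrow0}\bar h(m^2)=1\,. \label{hc}
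\end{equation}
The regulator is thus removed after the volume has been sent to infinity.

\section{The exact relation between the form factor and the horizon function}

\subsection{A common spectral representation}

We first establish the following statement, in both cases (T) and (S).

\medskip\noindent{\it For each allowed momentum $q\hat e$, $q>0$, there is a probability measure $\nu_q$ on $[0,1]$ such that
\begin{equation}
h(q^2)=\int s\,d\nu_q(s)\,,\qquad q^2\,\G(k;q^2-k^2)=\int\frac{d\nu_q(s)}{1-(k^2/q^2)\,s} \label{rep}
\end{equation}
for every allowed $k\hat e$ with $0<k\le q$. The bounds \eqref{main} hold with $m^2=q^2-k^2$.}
\medskip

Define
\begin{equation}
R_q=(\M+q^2)^{-1/2}\,,\qquad S_q=q\,R_qBR_q\,.
\end{equation}
Since $B$ is symmetric and of first order, $S_q$ is bounded and self-adjoint. We need three of its properties.

First, \eqref{pos} at the momenta $\pm q\hat e$ says that $\M+q^2\pm qB\ge0$. Multiplying by $R_q$ on both sides gives
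\begin{equation}
-1\le S_q\le1\,. \label{contr}
\end{equation}
The spectral measure $\tau$ of $S_q$ in the vector $\one$ is therefore a probability measure on $[-1,1]$.

Second, $iS_q$ maps real functions to real functions. An odd moment $(\one,S_q^{2j+1}\one)$ is then purely imaginary. It is also real, by self-adjointness, so it vanishes. Hence $\tau$ is even.

Third, $R_q\one=\one/q$ and $B\one=i\alpha$, so that
\begin{equation}
S_q\one=iR_q\alpha\,,\qquad \int t^2\,d\tau(t)=\|S_q\one\|^2=h(q^2)\,. \label{second}
\end{equation}

Let $\nu_q$ be the image of $\tau$ under $t\mapsto s=t^2$. Then \eqref{second} is the first half of \eqref{rep}. For the second half, note that $\M_k+q^2-k^2=\M+q^2+kB$, and substitute $u=R_qv$ in \eqref{var}:
\begin{equation}
\G(k;q^2-k^2)=\sup_v\Big[\frac2q\re(\one,v)-\Big(v,\Big(1+\frac kqS_q\Big)v\Big)\Big]=\frac1{q^2}\int\frac{d\tau(t)}{1+kt/q}\,.
\end{equation}
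Symmetrizing the integrand in $t$ gives \eqref{rep}. The case $k=q$ is included, with both sides possibly infinite.

To obtain the bounds, put $\xi=k^2/q^2$. By \eqref{sigma} and \eqref{rep},
\begin{equation}
\frac1{1-\xi\,\sigma(k;m^2)}=\int\frac{d\nu_q(s)}{1-\xi s}\,. \label{rep2}
\end{equation}
The integrand is convex in $s$, so Jensen's inequality gives $\sigma\ge h(q^2)$. For $\xi<1$ the integrand lies below its chord on $[0,1]$, which is $1+\xi s/(1-\xi)$. Integrating the chord and solving for $\sigma$ gives
\begin{equation}
\sigma\le \frac{h(q^2)}{1-\xi+\xi\, h(q^2)}\,.
\end{equation}
This is at most one, because $h(q^2)\le1$ by \eqref{rep}. For $\xi=1$, the bound $\sigma\le1$ is just $\G>0$. This proves \eqref{main}.

Take now a single field, $m=0$ in \eqref{main}, and the lowest momentum along each axis. Since $H_m$ decreases with $m$, we find that
\begin{equation}
H_m(A)\le DV(N^2-1)\qquad\text{for every }A\in\overline\Omega\text{ and every }m\ge2\pi/L\,. \label{config}
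\end{equation}
Zwanziger's inequality, with this regulator, holds on the whole Gribov region in finite volume. The regulator cannot be omitted, since $H$ diverges on approaching a zero mode that overlaps with $a_\mu$ \cite{TedBlind}.

\subsection{Equivalence of the two conditions}

Consider case (S). Since $h\le1$, the bounds \eqref{main} imply
\begin{equation}
\frac{m^2}{k^2+m^2}\,\big[1-h(k^2+m^2)\big]\;\le\;1-\sigma(k;m^2)\;\le\;1-h(k^2+m^2)\,. \label{sandwich}
\end{equation}
Moreover, $h(0)$ is a quadratic form in $\hat e$ which is at most one on unit vectors and has trace $D\bar h(0)$. So \eqref{hc} holds if and only if $h(0)=1$ along each axis, and then $h(0)=1$ in every direction. The following statements can now be read off from \eqref{sandwich}.

\medskip\noindent{\it For every translation invariant ensemble in $\overline\Omega$:
\begin{enumerate}
\item[(i)] $\sigma(k;m^2)\to h(0)$ whenever $m\to0$ and $k/m\to0$.
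\item[(ii)] Fix any $c>0$. The horizon condition holds if and only if $\sigma(k;ck^2)\to1$ as $k\to0$ along each axis. In that case $1-\sigma(k;ck^2)$ and $1-h((1+c)k^2)$ vanish at the same rate, up to a factor between $c/(1+c)$ and $1$.
\item[(iii)] The massless propagator satisfies, at every momentum,
\begin{equation}
k^2\,\G(k)\ge\frac1{1-h(k^2)}\,. \label{lower}
\end{equation}
In particular, the horizon condition implies $k^2\G(k)\to\infty$ as $k\to0$ in every direction.
\end{enumerate}}
\medskip

No clustering, self-averaging or color symmetry has been assumed. The constants in \eqref{sandwich} do not depend on $L$, so these inequalities also pass to any thermodynamic limit of finite-volume expectation values.

\subsection{The zero-momentum limit in a pure phase}\label{pure}

In a pure phase with unbroken color, the restriction $k\ll m$ in (i) can be lifted.

\medskip\noindent{\it In case (S), let the ensemble be ergodic under translations and invariant under global color rotations.
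\begin{enumerate}
\item[(a)] If the kernel of $\M$ in $\mathcal H$ consists of the constant matrices, then $\sigma(k;ck^2)\to h(0)$ as $k\to0$, for every $c>0$.
\item[(b)] With no assumption on the kernel, let $\sigma_\rho$ and $h_\rho$ refer to the rescaled field $\rho A$, where $0<\rho<1$. Then the massless form factor obeys
\begin{equation}
\lim_{k\to0}\sigma_\rho(k;0)=h_\rho(0)\,,\qquad\text{and}\qquad \lim_{\rho\uparrow1}h_\rho(0)=h(0)\,. \label{exact}
\end{equation}
\end{enumerate}}
\medskip

Color symmetry is used only as follows. If $\chi=f(\M)\alpha$ with $f$ bounded, the matrix $\langle\alpha\chi\rangle$ commutes with the adjoint representation. By Schur's lemma and $\alpha^T=-\alpha$,
\begin{equation}
\langle\alpha\chi\rangle=-(\alpha,\chi)\,\one\,. \label{schur}
\end{equation}

We begin with (a). Since $h(0)\le1$, the vector $v=\M^{-1/2}\alpha$ exists and $\|v\|^2=h(0)$. By \eqref{second}, $S_q\one\to iv$ as $q\to0$. Let $v_\delta$ be the part of $v$ in the spectral interval $[\delta,1/\delta]$ of $\M$, and let $\chi_\delta=\M^{-1/2}v_\delta$. Then $R_qv_\delta\to\chi_\delta$ in the graph norm of $\M$, so $BR_qv_\delta\to B\chi_\delta$. The operator $qR_q$ converges strongly to the projection on $\ker\M$, which by hypothesis is $u\mapsto\langle u\rangle$. Using \eqref{schur},
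\begin{equation}
S_q(iv_\delta)\;\to\; i\langle B\chi_\delta\rangle=-\langle\alpha\chi_\delta\rangle=\|v_\delta\|^2\,\one\,.
\end{equation}
The uniform bound \eqref{contr} lets us send $\delta\to0$, and we get $S_q^2\one\to h(0)\one$. This says that $\int(s-h(0))^2d\nu_q\to0$. Statement (a) follows from \eqref{rep2} with $\xi=1/(1+c)$.

We turn to (b), whose proof adapts the corrector method of \cite{PV}. Write $\nabla=\partial+ik\hat e$ and $\Delta_k=-\nabla^2$. As in \cite{CM}, we use $\M(\rho A)=\rho\M(A)+(1-\rho)\Delta_0$. It gives
\begin{equation}
h_\rho(0)=\rho\,\big(\alpha,[\M+(\rho^{-1}-1)\Delta_0]^{-1}\alpha\big)\,,
\end{equation}
which increases to $h(0)$ by \eqref{var}. This is the second limit in \eqref{exact}.

For the first limit we rename $\rho A$ as $A$, drop the index $\rho$, and put $\epsilon=1-\rho$. Then
\begin{equation}
\epsilon\,\Delta_k\le\M_k\le N^2\Delta_k\,. \label{ell}
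\end{equation}
To see the upper bound, conjugate $A$ by the $N^2$ products of powers of the clock and shift matrices. The resulting fields sum to zero. Their Faddeev-Popov operators, all nonnegative, therefore sum to $N^2\Delta_k$. From \eqref{ell} and \eqref{lower} we have $1-h(0)\ge\epsilon$. In view of \eqref{lower}, it remains to prove that $\limsup_{k\to0} k^2\G(k)\le1/(1-h(0))$.

Fix $\eta>0$ and set $\chi=(\M+\eta)^{-1}\alpha$ and $\phi=\one-ik\chi$. Since $\chi$ is real, $(\chi,B\chi)=0$. Hence for $k^2\le\eta$,
\begin{equation}
(\phi,\M_k\phi)=k^2\big[1-2(\alpha,\chi)+(\chi,(\M+k^2)\chi)\big]\le k^2\,[1-h(\eta)]\,.
\end{equation}
We also have
\begin{equation}
k^2[1-h(0)]\,\one=\M_k\phi-k\,r\,,\qquad r=k\,h(0)\one+i\alpha-i\M_k\chi\,.
\end{equation}
Apply the triangle inequality for $f\mapsto(f,\M_k^{-1}f)^{1/2}$, and use \eqref{ell} on the term containing $r$. The result is
\begin{equation}
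[1-h(0)]\sqrt{k^2\G(k)}\le\sqrt{1-h(\eta)}+\epsilon^{-1/2}\,\|\Delta_k^{-1/2}r\|\,. \label{tri}
\end{equation}

We take the limit $k\to0$ of the three terms of $\Delta_k^{-1/2}r$, using the spectral decomposition $-i\partial=\int p\,dE(p)$. The first term equals $h(0)\one$ for every $k$.

For the second term, the positive matrix measure $d\pi_{\mu\nu}=(a_\mu,dE(p)\,a_\nu)$ is transverse. Thus $k\hat e$ may be replaced by $p+k\hat e$ when it is contracted with $d\pi$, and
\begin{equation}
\frac{\hat e_\mu\hat e_\nu\,d\pi_{\mu\nu}}{|p+k\hat e|^2}\le\frac{d\pi_{\mu\mu}}{\max(k,|p+k\hat e|)^2}\le\frac{4\,d\pi_{\mu\mu}}{p^2}\,.
\end{equation}
By \eqref{ell}, $\int d\pi_{\mu\mu}/p^2\le N^2D\,\bar h(0)<\infty$. Dominated convergence gives $\Delta_k^{-1/2}\alpha\to\Delta_0^{-1/2}\alpha$.

For the third term, write $\M_k\chi=\nabla_\mu(a_\mu\chi-\nabla_\mu\chi)$. The expression in parentheses converges in norm. The operator $\Delta_k^{-1/2}\nabla_\mu$ multiplies by $i(p+k\hat e)_\mu/|p+k\hat e|$. This multiplier is bounded by one, tends to $ip_\mu/|p|$ for $p\neq0$, and equals $i\hat e_\mu$ at $p=0$. By ergodicity, $E(\{0\})u=\langle u\rangle$. Therefore
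\begin{equation}
\Delta_k^{-1/2}\M_k\chi\;\to\;\Delta_0^{-1/2}\M\chi+i\langle\alpha\chi\rangle=\Delta_0^{-1/2}\M\chi-i\,h(\eta)\one\,.
\end{equation}

Collecting the three terms and using $\alpha-\M\chi=\eta\chi$, we obtain
\begin{equation}
\Delta_k^{-1/2}r\;\to\;[h(0)-h(\eta)]\,\one+i\eta\,\Delta_0^{-1/2}\chi\,. \label{rlim}
\end{equation}
By \eqref{ell}, the squared norm of the last term is at most $N^2\|\eta(\M+\eta)^{-1}\M^{-1/2}\alpha\|^2$. This tends to zero with $\eta$, because $\M^{-1/2}\alpha$ is orthogonal to $\ker\M$. So the right side of \eqref{rlim} vanishes as $\eta\to0$. Letting $k\to0$ and then $\eta\to0$ in \eqref{tri} completes the proof of (b).

\subsection{Optimality of the bounds}\label{opt}

The lower bound in \eqref{main} is attained in the infrared limit by the ensembles of Sect.~\ref{pure}. We now show that the upper bound is attained too, and that statement (ii) is false for $c=0$.

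Take $SU(2)$, $D\ge2$, and the field whose only nonzero component is
\begin{equation}
gA^3_2=\sqrt2\,p\cos(px_1)\,.
\end{equation}
A uniformly random translation makes it an ensemble of type (S). Backgrounds of this form were studied on the torus in \cite{OS,TedBS}. We need positivity on all of $\mathbb R^D$ at this particular amplitude.

The third color component is free. On the two charged components, after a Fourier transform in $x_2,\dots,x_D$, the operator $\M/p^2$ is bounded below by
\begin{equation}
-\frac{d^2}{dy^2}+t\cos y+\frac{t^2}2\,,\qquad y=px_1\,,\quad t=\pm\sqrt2\,k_2/p\,. \label{hill}
\end{equation}
The bottom of the spectrum of \eqref{hill} is attained on an even periodic function. For $u=u_0+\sqrt2\sum_{j\ge1}u_j\cos jy$, the quadratic form is
\begin{equation}
\Big(\frac{tu_0}{\sqrt2}+u_1\Big)^2+\frac12\sum_{j\ge1}(tu_j+u_{j+1})^2+\sum_{j\ge2}\Big(j^2-\frac12\Big)u_j^2\;\ge\;0\,.
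\end{equation}
The field therefore belongs to $\overline\Omega$.

Let $\hat e$ point along the second axis. Then $\M\alpha=p^2\alpha$ and $\|\alpha\|^2=2p^2/3$, so $h(q^2)=\frac23\,p^2/(p^2+q^2)$. The matrix $\mathrm{diag}(0,0,1)$ is annihilated by $S_q$, so $\nu_q$ has weight at least $1/3$ at $s=0$. We can thus write $\nu_q=\frac13\delta_0+\frac23\nu_q'$, where $\nu'_q$ is a probability measure on $[0,1]$ with mean $p^2/(p^2+q^2)$. It follows that $\nu_q\to\frac13\delta_0+\frac23\delta_1$ as $q\to0$. For this measure the chord bound is an equality, at every ratio $m/k>0$.

Jensen's inequality for $\nu_k'$ also gives
\begin{equation}
\G(k)\ge\frac1{k^2}+\frac{2p^2}{3k^4}\,.
\end{equation}
Now average the ensemble over color rotations and permutations of the axes. The massless ghost is then enhanced along every axis, although $\bar h(0)=2/(3D)<1$. Enhancement of the massless propagator does not by itself imply the horizon condition.

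\subsection{The Wilson lattice}

Let the links $U_\mu(x)\in SU(N)$ be at any local minimum of the Landau gauge functional, with unit lattice spacing. Cases (T) and (S), the space $\mathcal H$ and the propagator $\G$ are defined as before, and no boundedness assumption is needed.

The Faddeev-Popov matrix $\M$ is the Hessian of the functional. It is real, symmetric and nonnegative, and $\M\one=0$. Its block connecting $x$ to $x+\hat\mu$ is $-W_\mu(x)$, where
\begin{equation}
W_\mu^{ab}(x)=-2\re\tr\big(t^aU_\mu(x)\,t^b\big)\,.
\end{equation}
The $t^a$ are anti-Hermitian with $\tr t^at^b=-\delta^{ab}/2$. The Cauchy-Schwarz inequality gives $\|W_\mu\|\le1$. Fix an axis $\mu$ and define
\begin{equation}
w=\tfrac1N\langle\re\tr U_\mu\rangle\,,\qquad j(x)=W_\mu(x)-W_\mu(x-\hat\mu)^T\,,\qquad h(m^2)=(j,(\M+m^2)^{-1}j)\,.
\end{equation}
The lattice horizon condition \cite{Zw94} requires $K=w-h(0)$, summed over the axes, to vanish. Put $\hat k=2\sin(k/2)$ and $\Gamma(k;m^2)=\G(k;m^2)^{-1}-m^2$, so that $\Gamma/\hat k^2$ plays the role of $1-\sigma$.

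\medskip\noindent{\it For allowed momenta $k,q\in(0,\pi)$ along the axis $\mu$, and $m\ge0$,
\begin{align}
0\le\frac{\Gamma(k;m^2)}{\hat k^2}&\le w-\cos^2(k/2)\,h(\hat k^2+m^2)\,, \label{lat1}\\
\frac{\Gamma(k;\hat q^2)}{\hat k^2}&\ge w-\frac{h(\hat q^2)+\delta}{1-\delta}\qquad\text{if }\ \delta\equiv\frac{\sin k}{\sin q}+\frac{\hat k^2}{\hat q^2}<1\,. \label{lat2}
\end{align}}
\medskip

To prove this, let $(Fu)(x)=W_\mu(x)u(x+\hat\mu)$, $T=F+F^\dagger$ and $Y=F-F^\dagger$. These operators are real, with $\|T\|\le2$, $(\one,T\one)=2w$ and $Y\one=j$. Equation \eqref{pencil} is replaced by
\begin{equation}
\M_k=\M+\tfrac12\hat k^2\,T-i\sin k\;Y\,.
\end{equation}
By \eqref{var}, $1/\G$ is the infimum of $(u,(\M_k+m^2)u)$ subject to $(\one,u)=1$. Write $u=\one+v$ and $b=\M_k\one=\frac12\hat k^2T\one-i\sin k\,j$. Then
\begin{align}
\Gamma(k;m^2)&=\inf_{v\perp\one}\big[(\one+v,\M_k(\one+v))+m^2\|v\|^2\big] \nonumber\\
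&=\hat k^2w+\inf_{v\perp\one}\big[2\re(b,v)+(v,(\M_k+m^2)v)\big]\,. \label{latvar}
\end{align}
The first line shows that $\Gamma$ is nonnegative, nondecreasing and concave in $m^2$.

For \eqref{lat1}, choose $v=i\sin k\,(\M+\hat k^2+m^2)^{-1}j$. It is orthogonal to $\one$ because $(\one,j)=0$. It is purely imaginary, so $\re(T\one,v)=0$ and $(v,Yv)=0$. Using $T\le2$, the last bracket in \eqref{latvar} is at most $-\sin^2k\;h(\hat k^2+m^2)$. Since $\sin^2k=\hat k^2\cos^2(k/2)$, this is \eqref{lat1}.

For \eqref{lat2}, the inequalities $\M_{\pm q}\ge0$ and $T\le2$ give $\pm i\sin q\,Y\le\M+\hat q^2$. Together with $T\ge-2$, this yields $\M_k+\hat q^2\ge(1-\delta)(\M+\hat q^2)$. Minimizing over all $v$, the last infimum in \eqref{latvar} is at least $-(b,(\M+\hat q^2)^{-1}b)/(1-\delta)$. The real and imaginary parts of $b$ contribute separately, so
\begin{equation}
(b,(\M+\hat q^2)^{-1}b)\le\hat k^4/\hat q^2+\sin^2k\;h(\hat q^2)\le\hat k^2\,[\delta+h(\hat q^2)]\,.
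\end{equation}
This proves \eqref{lat2}.

In case (S), \eqref{lat1} shows that $K\ge0$ on each axis. The two bounds give $\Gamma/\hat k^2\to K$ when $k\ll m\to0$. If $K=0$, then \eqref{lat1} gives $\Gamma/\hat k^2\to0$ however $k$ and $m$ tend to zero, including $m=0$. If $K>0$, take $q=Ck$ with $C$ so large that the right side of \eqref{lat2} has a positive limit. Concavity and monotonicity give
\begin{equation}
\Gamma(k;c\hat k^2)\ge\min(1,c\hat k^2/\hat q^2)\,\Gamma(k;\hat q^2)\,,
\end{equation}
so $\Gamma(k;c\hat k^2)/\hat k^2$ stays away from zero for each $c>0$. Thus the limit (i), the equivalence in (ii) and the enhancement in (iii) all hold on the Wilson lattice, at any coupling and for any choice among the local minima.

\subsection{The Gribov-Zwanziger action and its refinement}

We return to the continuum notation and compare the functional measures. Let $\mu_0$ be a probability measure on $\overline\Omega$ on the torus, for instance a regularized Faddeev-Popov measure restricted to $\Omega$. Let $m\ge2\pi/L$. By \eqref{config}, a step function imposing $H_m\le DVn$ leaves $\mu_0$ unchanged. The Gribov-Zwanziger measure and its defect in the gap equation are
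\begin{equation}
d\mu_\gamma=Z_\gamma^{-1}\,e^{\gamma^4(DVn-H_m)}\,d\mu_0\,,\qquad \varepsilon_\gamma=1-\frac{\langle H_m\rangle_\gamma}{DVn}\,.
\end{equation}
The derivative of $\varepsilon_\gamma$ with respect to $\gamma^4$ is a positive multiple of the variance of $H_m$. By \eqref{config}, $\varepsilon_0\ge0$ and $Z_\gamma\ge1$. The relative entropy $I_\gamma=\int\log(d\mu_\gamma/d\mu_0)\,d\mu_\gamma$ is nonnegative, and $I_\gamma+\log Z_\gamma=\gamma^4DVn\,\varepsilon_\gamma$. Hence, for $0\le\gamma'\le\gamma$,
\begin{equation}
0\le\varepsilon_{\gamma'}\le\varepsilon_\gamma\,,\qquad 0\le\frac{\log Z_\gamma}V\le\gamma^4Dn\,\varepsilon_\gamma\,,\qquad 0\le\frac{I_\gamma}V\le\gamma^4Dn\,\varepsilon_\gamma\,.
\end{equation}

Suppose the gap equation is met at some fixed $\gamma>0$, in the sense that $\varepsilon_\gamma\to0$ as $L\to\infty$ and $m\to0$. Then $\mu_\gamma$ and $\mu_0$ have the same limiting free energy density, and their relative entropy per unit volume vanishes. In this sense the Gribov-Zwanziger action reproduces the restriction to $\Omega$. The gap equation is then also met for all smaller $\gamma$, including $\gamma=0$. If the integration is confined to $\Omega$ exactly, the gap equation cannot single out a positive value of $\gamma$.

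Finally, consider the refinement of \cite{RGZ}. A source $m^2$ for the operator $\bar\varphi\varphi-\bar\omega\omega$ of the auxiliary fields turns $H$ into $H_m$. The corresponding condensate is therefore proportional to $\gamma^4$ times the axis average of
\begin{equation}
\Phi=(\alpha,\M^{-2}\alpha)=-h'(0^+)\,.
\end{equation}
Convexity gives $h(k^2)\ge h(0)-k^2\Phi$. In case (S), \eqref{lower} then becomes
\begin{equation}
\G(k)\ge\frac1{[1-h(0)]\,k^2+\Phi\,k^4}\,.
\end{equation}
Under the horizon condition, a finite condensate forces $\G(k)\ge1/(\Phi k^4)$. Whatever condensates form, statement (iii) shows that an ensemble in $\overline\Omega$ with a bounded ghost dressing function must have $\bar h(0)<1$. The massive condition $\bar h(m^2)=1$ cannot hold either for $m>0$, since $\bar h(m^2)<\bar h(0)\le1$ unless $A=0$.

\section{Conclusion}

The ghost form factor and the horizon function are two averages over the same measure $\nu_q$, and the positivity of the Faddeev-Popov operator confines this measure to $[0,1]$. This replaces the formal zero-momentum identity \eqref{old} by the optimal bounds \eqref{main}, valid at every momentum and up to the horizon itself. The equivalence between the horizon condition and the saturated no-pole condition follows, with a ghost regulator that Sect.~\ref{opt} shows to be necessary in general.

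The results concern bare quantities in the regularized theory, and we have not addressed the removal of the ultraviolet cutoff. The horizon condition has been taken with $m\to0$ after $V\to\infty$. In the opposite order, $\langle H\rangle/V$ may receive an extra contribution from eigenvalues that vanish as the volume grows, and we have not excluded this. Nor do we decide whether Yang-Mills theory satisfies the horizon condition. Inequality \eqref{lat1} does, however, turn any upper bound on the lattice ghost dressing function into a lower bound on the amount by which that condition fails.

\begin{thebibliography}{99}
\bibitem{Gribov} V.~N.~Gribov, Nucl. Phys. B {\bf 139} (1978) 1.
\bibitem{Zw89} D.~Zwanziger, Nucl. Phys. B {\bf 321} (1989) 591; B {\bf 323} (1989) 513; B {\bf 399} (1993) 477.
\bibitem{reviews} N.~Vandersickel and D.~Zwanziger, Phys. Rept. {\bf 520} (2012) 175; A.~D.~Pereira, arXiv:2611.10303.
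\bibitem{Gomez} A.~J.~G\'omez, M.~S.~Guimaraes, R.~F.~Sobreiro and S.~P.~Sorella, arXiv:0910.3596.
\bibitem{Capri} M.~A.~L.~Capri, D.~Dudal, M.~S.~Guimaraes, L.~F.~Palhares and S.~P.~Sorella, Phys. Lett. B {\bf 719} (2013) 448, arXiv:1212.2419.
\bibitem{Zw94} D.~Zwanziger, Nucl. Phys. B {\bf 412} (1994) 657.
\bibitem{Zw09} D.~Zwanziger, arXiv:0904.2380.
\bibitem{Kondo} K.-I.~Kondo, arXiv:0904.4897; arXiv:0907.3249.
\bibitem{CZ} P.~Cooper and D.~Zwanziger, arXiv:1803.06597, Appendix A.
\bibitem{CM} A.~Cucchieri and T.~Mendes, arXiv:0804.2371; arXiv:1308.1283; arXiv:1311.4699.
\bibitem{TedBS} D.~G.~Tedesco, arXiv:2607.14425.
\bibitem{TedBlind} D.~G.~Tedesco, arXiv:2608.12413.
\bibitem{ellipsoid} G.~Dell'Antonio and D.~Zwanziger, Nucl. Phys. B {\bf 326} (1989) 333; D.~Zwanziger, arXiv:1209.1974.
\bibitem{GP} K.~Golden and G.~Papanicolaou, Commun. Math. Phys. {\bf 90} (1983) 473.
\bibitem{PV} G.~C.~Papanicolaou and S.~R.~S.~Varadhan, in {\it Random Fields}, Colloq. Math. Soc. J\'anos Bolyai {\bf 27} (North-Holland, 1981) 835.
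\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan, Commun. Math. Phys. {\bf 104} (1986) 1.
\bibitem{GMT} G.~Geymonat, S.~M\"uller and N.~Triantafyllidis, Arch. Rational Mech. Anal. {\bf 122} (1993) 231; A.~Gloria and M.~Ruf, arXiv:1805.05150.
\bibitem{OS} P.~Orland and G.~W.~Semenoff, Nucl. Phys. B {\bf 576} (2000) 627.
\bibitem{RGZ} D.~Dudal, J.~A.~Gracey, S.~P.~Sorella, N.~Vandersickel and H.~Verschelde, Phys. Rev. D {\bf 78} (2008) 065047.
\end{thebibliography}

\end{document}
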